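# No free passage of a dynamic field through a quantum critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field that drives a quantum system across a continuous transition can be stopped by the excitations it creates. Scaling arguments predict this dynamic critical trapping for slow fields below a dimension $d^*=z+2/\nu$, and free passage above it. We prove that the quantum Ising model allows free passage of a slow field in no dimension. A field of initial speed $v$ needs a time of order at least $v^{-2}$, rather than $v^{-1}$, to reach any fixed depth in the ordered phase. The proof combines causality with a lower bound on the energy of states that lack long-range order, and it uses neither integrability nor a scaling hypothesis. We also treat arbitrary masses and speeds. In a flat potential, a dynamic Ising coupling can never run away, whatever symmetric local interactions are present. For the Ising chain and for Dirac fermions in any dimension, the field returns to an explicit, velocity-independent window at arbitrarily late times.

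---

A system ramped through a continuous phase transition falls out of equilibrium, and the Kibble-Zurek (KZ) mechanism estimates the defects and heat left behind [1,2]. In a closed system, whatever does the ramping must supply that heat. Kolodrubetz, Katz and Polkovnikov [3] gave the control field $\lambda$ a mass and found that it can come to rest near the quantum critical point (QCP). Their criterion for trapping is a scaling estimate, supported by simulations of the integrable Ising chain, and it confines the effect to slow fields in low dimensions. The related moduli trapping of Kofman *et al.* [4], developed further in Refs. [5,6], has been studied through estimates and simulations of particle production at weak coupling. We know of no earlier rigorous treatment of the coupled motion for an interacting critical system.

In this paper we prove three statements about that motion. The first removes the restriction on dimension, by showing that the ordered phase is a barrier to a slow field in every $d$. The other two hold for all speeds and show that a field in a flat potential always comes back.

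Consider spins on $\mathbb Z^d$ with a translation-invariant, finite-range Hamiltonian $H_0(\lambda)$ that is linear in $\lambda$. We take the thermodynamic limit first. Let $\mathcal H(\lambda)$ be the energy per site and $e(\lambda)$ its ground state value. As in Ref. [3], the field is classical, with mass density $\mu>0$ and external potential density $-e(\lambda)+U(\lambda)$. The case $U=0$ is called flat. The spins evolve under $H_0(\lambda(t))$, and

$$\mu\ddot\lambda=-\langle\partial_\lambda\mathcal H\rangle_t+e'(\lambda)-U'(\lambda).\tag{1}$$

Our results hold for every solution, meaning every path with Lipschitz velocity that obeys Eq. (1) almost everywhere. At a kink of the concave function $e$, the derivative may take any value between its one-sided limits.

The spins start in the ground state at $\lambda_{\rm init}$, and the field starts with velocity $v$. With $K=\mu v^2/2$, energy conservation reads

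$$\tfrac12\mu\dot\lambda^2+U(\lambda)+q=K+U(\lambda_{\rm init}),\qquad q=\langle\mathcal H(\lambda)\rangle_t-e(\lambda)\ge0.\tag{2}$$

Ref. [3] compares $K$ with the KZ heat $v^{(d+z)\nu/(1+\nu z)}$. This predicts that a slow field is trapped for $d<d^*=z+2/\nu$ and passes freely for $d>d^*$. For Ginzburg-Landau theories with $z=1$ it gives $d^*=5$.

We test this prediction on the transverse-field Ising (TFI) model,

$$H_0=-\sum_{\langle ij\rangle}s^x_is^x_j-(h_c-\lambda)\sum_js^z_j,\tag{3}$$

where $h_c$ is the critical field and the $s$ are Pauli matrices. For $d=1$ this is the chain of Ref. [3]. In high dimensions it is an interacting lattice realization of Ginzburg-Landau theory. The spontaneous magnetization $m(\lambda)$ is positive for $0<\lambda<h_c$.

We call the initial ground state *disordered* if it is translation invariant, is symmetric under the spin flip $\prod_j s^z_j$, and clusters exponentially (Appendix A). This covers a unique gapped ground state [7], and in particular the ground state at large transverse field [8].

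**Theorem 1 (barrier).** *Let $d\ge1$, and let the model (3) start in a disordered state at $\lambda_{\rm init}<0$. Fix $0<\delta<h_c/2$ and put $m=m(\delta)$. If $\lambda(t)\ge2\delta$, then*

$$K+U(\lambda_{\rm init})-\min_{[\delta,2\delta]}U\;\ge\;\frac{m^8\,\delta}{C\,[\,t+\ln(2/m)\,]}.\tag{4}$$

*The constant $C$ depends only on $d$ and the initial spin state.*

The reason is causality. By time $t$, the spins can be correlated only over a distance $r\sim t$ (Appendix A). Inside the ordered phase, a state without correlations at distance $r$ has an excess energy density of order at least $1/r$ (Appendix B). We prove this second fact arbitrarily close to the QCP, where perturbation theory is unavailable.

In the flat potential, Eq. (4) says that reaching any fixed depth $2\delta$ takes a time of order at least $1/(\mu v^2)$ as $v\to0$. Free passage would take a time of order $1/v$, so it fails in every dimension, including $d>5$.

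The bound also controls small depths. Björnberg and Grimmett proved that $m(\delta)\ge c\,\delta^{1/2}$ near the QCP in every dimension [9]. For $K<1/2$ this gives

$$\lambda(t)\le C'\big[K\,(t+\ln K^{-1})\big]^{1/5},\tag{5}$$

as long as the right side is below a fixed small constant. Over any fixed multiple of the free-flight time, the penetration depth therefore vanishes at least as fast as $(\mu v)^{1/5}$.

Physically, the scaling criterion counts the heat absorbed on reaching the QCP but omits the energy stored in domain walls beyond it. The importance of these walls for externally driven ramps is known [10]. Here their energy at $t\sim1/v$ is at least of order $v$, while the field can supply only $O(v^2)$.

Theorem 1 also covers a slope $U=-\alpha\lambda$ with $\alpha>0$. A field released from rest cannot climb back past $\lambda_{\rm init}$. By Eq. (4), it stays in $[\lambda_{\rm init},2\delta]$ for a time of order at least $\alpha^{-1}$, whereas free fall takes a time of order $\alpha^{-1/2}$.

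For the chain in the flat potential, the barrier can be made explicit. Appendix C shows that

$$\lambda(t)\le\pi K\ell+\frac{\pi^2}{8\ell^2},\qquad \ell=\max\Big(4t+\frac1{|\lambda_{\rm init}|},\ \frac12\Big).\tag{6}$$

The bound advances at speed $2\pi\mu v^2$, which is less than $v$ when $\mu v<1/(2\pi)$. If $|\lambda_{\rm init}|\sim v^{1/2}$ and $t\sim v^{-1/2}$, the penetration in units of $\lambda_{KZ}=v^{1/2}$ is $O(\mu v)+O(v^{1/2})$. Thus the scaling variable $\mu v$ of Ref. [3] appears in a rigorous inequality.

Now consider fields that are not slow. A fast field can enter the ordered phase, but it must then keep pushing against the domain walls. Causality keeps their density above $c/t$, so the total impulse that they deliver diverges. To state the consequence, let the field be the Ising coupling itself:

$$H_0=-\lambda\sum_{\langle ij\rangle}s^x_is^x_j+W.\tag{7}$$

Here $W$ is any translation-invariant, finite-range interaction whose terms commute with the spin flip.

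**Theorem 2 (no runaway).** *Let $d\ge1$, $U=0$ and $v\ne0$, and let the model (7) start in a disordered state. For every $\mu>0$,*

$$\liminf_{t\to\infty}|\lambda(t)|\le 10\,\kappa^2/K,\tag{8}$$

*where $\kappa$ depends only on $W$ and $d$.*

The proof, in Appendix D, assumes neither stable quasiparticles nor thermalization. Scattering and coarsening can weaken the restoring force, but never quickly enough to release the field.

For free fermions we can locate the region to which the field returns. The Hamiltonian is then a sum of two-level systems,

$$H_k=2\big[(\lambda-a_k)\sigma^z+b_k\sigma^x\big],\tag{9}$$

with a density of modes $d\rho(k)$. We treat two cases.

- For the TFI chain, $a_k=1-\cos k$, $b_k=\sin k$, and $d\rho=dk/2\pi$ on $(0,\pi)$ [11]. Let $\mathcal C=[0,2]$, the interval between its two critical points.
- For Dirac fermions in $d$ dimensions, $a_k=0$, $b_k=k$, and $d\rho\propto k^{d-1}dk$ below a finite cutoff. Let $\mathcal C=\{0\}$. The case $d=1$ is the scaling theory of Ref. [3], with a cutoff.

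Write $\chi(\delta)$ for the susceptibility $-e''(\lambda)$ at distance $\delta$ outside $\mathcal C$.

**Theorem 3 (return).** *Let $U=0$ and $v\ne0$, and start in the ground state at any $\lambda_{\rm init}$ (with $\lambda_{\rm init}\neq1$ for the chain). If*

$$\mu\,\delta^2\ge2\chi(\delta),\tag{10}$$

*then $\lambda(t)$ lies within $\delta$ of $\mathcal C$ at arbitrarily late times.*

Since $\chi$ decreases with $\delta$, Eq. (10) can be met for every mass. For large $\mu$ one can take $\delta=O(\sqrt{\ln\mu/\mu})$ in $d=1$ and $\delta=O(\mu^{-1/2})$ in $d\ge2$. The window does not depend on $v$. In the one-dimensional scaling theory it is much narrower than $\lambda_{KZ}$ when $\mu v\gg\ln\mu$, which is deep in the regime classed as untrapped. Ref. [3] noticed that some untrapped trajectories oscillate instead of escaping. Theorem 3, proved in Appendix E, shows that in the flat potential none escapes.

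These results have definite limits. We do not prove that $\lambda(t)$ converges to the QCP, so the transition between damped and persistent oscillations seen in Ref. [3] remains a numerical finding. Theorem 1 is one-sided and allows reflection into the disordered phase. We do not claim that the exponent in Eq. (5) is optimal. Theorems 2 and 3 guarantee returns, but do not bound the excursions between them.

In conclusion, the dimension $d^*$ does not mark the onset of free passage for the quantum Ising model, and in the flat potentials treated here no finite mass or speed lets the field escape. In the proposed experiments with a moving magnet or an ion lattice [3], this suggests looking for a barrier at an Ising transition even when the scaling criterion is not met. Extending the barrier to the continuous symmetries relevant to the Higgs field is an open problem.

## Appendix A: Spreading of correlations for an arbitrary ramp

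This appendix makes Kibble's causality argument [1] quantitative by the standard method of Ref. [12]. Exponential clustering of the initial state means that

$$|\langle AB\rangle_0-\langle A\rangle_0\langle B\rangle_0|\le C_0\,|X||Y|\,\|A\|\|B\|\,e^{-{\rm dist}(X,Y)/\xi_0}$$

for operators $A$ and $B$ with disjoint finite supports $X$ and $Y$. In Appendices A, B and D, we write $s_j$ for $s^x$ at the site $j\mathbf e_1$.

We claim that for models (3) and (7) there are constants $c_1,C_1,\xi_1$, independent of the path $\lambda(t)$, such that

$$|\langle s_0s_r\rangle_t|\le C_1e^{-r/\xi_1}\qquad\text{for }r\ge c_1t.\tag{A1}$$

In both models, $\lambda$ multiplies a sum of commuting terms. Pass to the interaction picture with respect to this sum. Every remaining term keeps its norm, and its support grows by at most one lattice spacing, whatever the path. The Lieb-Robinson bound for time-dependent interactions [13] therefore applies with path-independent constants. It gives

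$$\|s_j(t)-S_j\|\le Ce^{ct-R/\xi},$$

where $S_j$ is the normalized partial trace of $s_j(t)$ onto the cube of half-side $R$ around site $j\mathbf e_1$.

The operator $S_j$ has norm at most one and is odd under the spin flip, so $\langle S_j\rangle_0=0$. Taking $R=\lfloor r/3\rfloor$ and using clustering,

$$|\langle s_0s_r\rangle_t|\le2Ce^{ct-R/\xi}+C_0(2R+1)^{2d}e^{-r/(3\xi_0)}.$$

This implies Eq. (A1).

## Appendix B: Energy cost of missing long-range order

Consider $H^{(g)}=-g\sum_{\langle ij\rangle}s^x_is^x_j-\sum_js^z_j$.

**Lemma.** *Let $0<g_1<g_2$ and $\Gamma=g_2-g_1$, and let $m>0$ be the spontaneous magnetization at $g_1$. For every integer $r\ge1$ there is a $g_*\in[g_1,g_2]$ with the following property. Any translation-invariant state with $\langle s_0s_r\rangle\le m^2/2$ has excess energy density at least $m^8\Gamma/(32r)$ with respect to $H^{(g_*)}$.*

The idea is to show that ferromagnetic order survives an antiferromagnetic coupling of range $r$ and strength of order $1/r$.

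We use an inequality of Lebowitz [14]. Take two classical Ising systems with weights $\exp\sum_FJ_F\sigma_F$ and $\exp\sum_FJ'_F\sigma'_F$, where $|J'_F|\le J_F$ and $\sigma_F=\prod_{i\in F}\sigma_i$. Then

$$\langle\sigma_A\rangle-\langle\sigma_A\rangle'\ge\big|\langle\sigma_B\rangle\langle\sigma_A\sigma_B\rangle'-\langle\sigma_A\sigma_B\rangle\langle\sigma_B\rangle'\big|.\tag{B1}$$

To see this, set $\tau_i=\sigma_i\sigma_i'$. At fixed $\tau$, the joint weight has couplings $J_F+J'_F\tau_F\ge0$. By Griffiths' first inequality, $\sigma_A(1-\tau_A)(1\pm\tau_B)$ has nonnegative mean. Expanding this product gives Eq. (B1).

*Proof of the lemma.* On a torus of side $L>2r$, consider

$$H^{(g)}-\eta\sum_js^x_j-u\sum_js^x_js^x_{j+r\mathbf e_1},\qquad\eta>0.$$

In the $s^x$ basis, the off-diagonal elements are nonpositive and connect all configurations. The ground state is therefore unique and translation invariant for either sign of $u$, and its energy per site $e_L(g,u)$ is smooth.

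By the Trotter formula, ground state expectations of products of $s^x$ are limits of classical Ising expectations. The couplings along imaginary time are ferromagnetic and do not depend on $u$. Hence Eq. (B1) holds with the unprimed system at $u\ge0$ and the primed system at $-u$, and Griffiths' inequalities hold for the unprimed system.

Let $G_j=\langle s_0s_j\rangle$ and $G'_j=\langle s_0s_j\rangle'$. Let $m_L$ be the value of $\langle s_0\rangle$ at $(g_1,0)$. Griffiths' inequalities give $m_L^2\le G_j\le1$ for $g\ge g_1$.

Apply Eq. (B1) with $\sigma_A=s_js_{j+1}$ and $\sigma_B=s_0s_j$:

$$\left|\frac{G'_{j+1}}{G_{j+1}}-\frac{G'_j}{G_j}\right|\le\frac{G_1-G_1'}{m_L^4}.$$

Sum over $0\le j<r$, using $G_0=G_0'=1$, and multiply by $G_r\le1$. This gives

$$G'_r\ge m_L^2-\frac r{m_L^4}\,(G_1-G_1').\tag{B2}$$

This telescoping step is modeled on the bound for the classical surface tension in Ref. [15].

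Next we show that $G_1-G_1'$ is small on average over $g$. Put $D(g)=e_L(g,-u)-e_L(g,u)$, so that $|D|\le2u$. Its derivative $\partial_gD$ is the sum, over the $d$ lattice directions, of the unprimed minus the primed nearest-neighbor correlation. Each term is nonnegative by Eq. (B1), so

$$\int_{g_1}^{g_2}(G_1-G'_1)\,dg\le D(g_2)-D(g_1)\le4u.\tag{B3}$$

Also, $\partial_u[e_L(g,-u)]=G'_r$. Integrating Eq. (B2) over $g$ and over $0\le u\le u_0$ yields

$$\frac1\Gamma\int_{g_1}^{g_2}\big[e_L(g,-u_0)-e_L(g,0)\big]dg\ge u_0m_L^2-\frac{2ru_0^2}{m_L^4\Gamma}.\tag{B4}$$

Now let $L\to\infty$ and then $\eta\to0$. The energy $e_L$ tends to the ground state energy density $e(g,u)$. Concavity in $\eta$ gives $\liminf_L m_L\ge m$, and the right side of Eq. (B4) increases with $m_L$. By continuity in $g$, there is a $g_*\in[g_1,g_2]$ such that

$$e(g_*,-u_0)-e(g_*,0)\ge u_0m^2-\frac{2ru_0^2}{m^4\Gamma}.$$

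Every translation-invariant state obeys the variational bound

$$\langle\mathcal H^{(g_*)}\rangle+u_0\langle s_0s_r\rangle\ge e(g_*,-u_0).$$

If $\langle s_0s_r\rangle\le m^2/2$, its excess energy is therefore at least $u_0m^2/2-2ru_0^2/(m^4\Gamma)$. The choice $u_0=m^6\Gamma/(8r)$ proves the lemma. ∎

*Proof of Theorem 1.* By Eq. (A1), there is an integer $1\le r\le C[t+\ln(2/m)]$ such that $\langle s_0s_r\rangle\le m^2/2$ at all times up to $t$.

The Hamiltonian (3) equals $hH^{(1/h)}$ with $h=h_c-\lambda$. Apply the lemma with $g_1=1/(h_c-\delta)$ and $g_2=1/(h_c-2\delta)$. The path is continuous, so before time $t$ it passes through the point of $[\delta,2\delta]$ where $1/h=g_*$. At that moment,

$$q\ge(h_c-2\delta)\,\frac{m^8\Gamma}{32r}\ge\frac{m^8\delta}{32h_cr}.$$

Combining this with Eq. (2) gives Eq. (4). ∎

To obtain Eq. (5), set $2\delta$ equal to its right side. For large $C'$ we have $\delta\ge K^{1/5}$. The bound $m\ge c\delta^{1/2}$ then gives $\ln(2/m)=O(\ln K^{-1})$ and $m^8\delta\ge c^8\delta^5$. Equation (4) is violated once $C'$ is large enough, so $\lambda(t)<2\delta$.

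## Appendix C: Explicit barrier in the TFI chain

Write $x=\lambda-a_k$ and $\epsilon=\sqrt{x^2+b_k^2}$. The Bloch vector of mode $k$ obeys

$$\dot{\mathbf S}=4\,(b_k,0,x)\times\mathbf S.$$

Its angle to the $z$ axis is initially at most $k/|\lambda_{\rm init}|$, and it changes at a rate at most $4b_k\le4k$. Hence $S^z\ge\cos k\ell\ge0$ for $k\le k_0=\pi/(2\ell)$.

The excess energy of each mode is nonnegative and equals $2(\epsilon+xS^z+b_kS^x)\ge2xS^z$. For $k\le k_0$ we have $x\ge\lambda-k_0^2/2$. If $\lambda>k_0^2/2$, it follows that

$$K\ge q\ge\frac{\lambda-k_0^2/2}{\pi}\int_0^{k_0}\cos k\ell\,dk=\frac{\lambda-k_0^2/2}{\pi\ell}.$$

This is Eq. (6). If $\lambda\le k_0^2/2$, Eq. (6) holds trivially.

## Appendix D: Absence of runaway solutions

Suppose that Theorem 2 fails. Then $\lambda$ eventually has a fixed sign. Conjugation by $\prod s^z_j$ over one sublattice reverses that sign. It preserves the assumptions on $W$ and on the state, including translation invariance, because both are flip symmetric. We take $\kappa$ to be the larger of its two values for $W$ and its conjugate. It then suffices to exclude

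$$\lambda(t)>10\kappa^2/K\qquad\text{for all }t\ge t_0.$$

Adding $\lambda d$ to both $\mathcal H$ and $e$ leaves the dynamics unchanged. We may therefore write $\langle\mathcal H\rangle=\lambda n+\langle w\rangle$, where $w$ is the density of $W$ and

$$n=\sum_{a=1}^d\langle1-s^x_0s^x_{\mathbf e_a}\rangle$$

measures the density of domain walls.

Choose a box $X$ that contains the support of $w$ and at least one further site. Let $\Pi$ project onto the two configurations in $X$ that are aligned along $x$. The extra site and the flip symmetry give $\Pi w\Pi=w_0\Pi$ for a number $w_0$. In any translation-invariant state, $\langle1-\Pi\rangle\le|X|n/2$. The Cauchy-Schwarz inequality then gives

$$|\langle w\rangle-w_0|\le\kappa\sqrt n,\qquad\kappa=\sqrt{2|X|}\,\|w-w_0\|.\tag{D1}$$

Minimizing over $n$, and using an aligned trial state, we find $w_0-\kappa^2/(4\lambda)\le e(\lambda)\le w_0$. By concavity,

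$$e'(\lambda)\le\frac{e(\lambda)-e(\lambda/2)}{\lambda/2}\le\frac{\kappa^2}{\lambda^2},\qquad\text{so}\qquad\mu\ddot\lambda\le-n+\frac{\kappa^2}{\lambda^2}.\tag{D2}$$

We need two lower bounds on $n$. First, Eq. (A1) provides an $r\le C(1+t)$ with $\langle s_0s_r\rangle_t\le1/2$. Since $1-s_0s_r\le\sum_{j=0}^{r-1}(1-s_js_{j+1})$,

$$n\ge\frac1{2r}\ge\frac c{1+t}.\tag{D3}$$

Second, Eq. (D1) gives

$$q\le\lambda n+\kappa\sqrt n+\frac{\kappa^2}{4\lambda}\le2\lambda n+\frac{\kappa^2}{2\lambda}.$$

Put $v_1=|v|/\sqrt2$. Whenever $|\dot\lambda|\le v_1$, Eq. (2) gives $q\ge K/2$, and hence

$$\mu\ddot\lambda\le-\frac K{4\lambda}+\frac{5\kappa^2}{4\lambda^2}\le-\frac K{8\lambda}.\tag{D4}$$

There are now two cases.

Suppose that $\dot\lambda<v_1$ at some time after $t_0$. By Eq. (D4), the velocity can only decrease while it lies in $(-v_1,v_1)$. Since $\lambda$ grows at most linearly, $1/\lambda$ is not integrable in time. The velocity therefore falls below $-v_1/2$ and stays there, contradicting $\lambda>0$.

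Otherwise $\dot\lambda\ge v_1$ for all $t\ge t_0$. Then $\kappa^2/\lambda^2$ is integrable in time, while $n$ is not, by Eq. (D3). Equation (D2) gives $\dot\lambda\to-\infty$, again a contradiction. ∎

## Appendix E: Return to the critical region

Suppose that ${\rm dist}(\lambda(t),\mathcal C)\ge\delta$ for all $t\ge t_0$. The chain is symmetric under $\lambda\to2-\lambda$, $k\to\pi-k$, and the Dirac theory under $\lambda\to-\lambda$. We may thus assume that $y=\lambda-\max\mathcal C\ge\delta$. Then $x=\lambda-a_k\ge y$ for every mode. We drop the index $k$, and integrals without a stated variable are over $d\rho$.

We first show that the field would have to leave with the spins unexcited. We then show that this is impossible.

*A monotone quantity.* Define $\theta$ by $(b,0,x)=\epsilon(\sin\theta,0,\cos\theta)$. Let $X,Y,Z$ be the components of $\mathbf S$ along $(\cos\theta,0,-\sin\theta)$, $(0,1,0)$ and $(\sin\theta,0,\cos\theta)$. The excitation probability is $p=(1+Z)/2$, and

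$$\dot Y=4\epsilon X,\qquad\dot Z=\dot\theta X,\qquad\dot\theta=-b\dot\lambda/\epsilon^2,\qquad Y^2\le4p.$$

Equation (1) becomes

$$\mu\ddot\lambda=-I+2\int\frac b\epsilon X,\qquad I=4\int p\,\frac x\epsilon\ge0.$$

The term in $X$ can be absorbed into a dressed momentum, which in the adiabatic limit contains the mass renormalization of Ref. [16]:

$$P=\mu\dot\lambda-\int\frac{bY}{2\epsilon^2},\qquad\dot P=-I+\dot\lambda\int\frac{bx}{\epsilon^4}Y.\tag{E1}$$

Since $e=-2\int\epsilon$, we have $2\int b^2/\epsilon^3=\chi(y)\le\chi(\delta)\equiv\chi$. The Cauchy-Schwarz inequality gives

$$\int\frac{b|Y|}{\epsilon^2}\le\Big(\int Y^2\frac x\epsilon\Big)^{1/2}\Big(\int\frac{b^2}{x\epsilon^3}\Big)^{1/2}\le\sqrt{\frac{I\chi}{2y}}.\tag{E2}$$

In the spirit of Morawetz [17], we weight $P$ by $f=1+\delta/y$. This weight obeys $1\le f\le2$ and $|f'|\le f/(2y)$. Using also $x/\epsilon^2\le1/y$,

$$\begin{aligned}\frac{d(fP)}{dt}&=-fI-\frac{\mu\delta}{y^2}\dot\lambda^2+\dot\lambda\int\frac{bY}{\epsilon^2}\Big(\frac{fx}{\epsilon^2}+\frac{|f'|}2\Big)\\&\le-fI-\frac{\mu\delta}{y^2}\dot\lambda^2+\frac{5f|\dot\lambda|}{4y}\sqrt{\frac{I\chi}{2y}}\\&\le-\frac{fI}2-\Big(\mu\delta-\frac{25\chi}{32\,y}\Big)\frac{\dot\lambda^2}{y^2}\;\le\;-\frac I2-\frac{\mu\delta}2\,\frac{\dot\lambda^2}{y^2}.\end{aligned}$$

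The last step uses Eq. (10) and $y\ge\delta$. The product $fP$ is bounded, because $|\dot\lambda|\le|v|$ and $\epsilon\ge\delta$. Hence

$$\int_{t_0}^\infty I\,dt<\infty,\qquad\int_{t_0}^\infty\frac{\dot\lambda^2}{y^2}\,dt<\infty.\tag{E3}$$

*Asymptotic motion.* Let $n=\int p$. Since $b$ is bounded and $x\ge\delta$, we have $cn\le I\le4n$. So $n$ is integrable in time. It is also Lipschitz, because $\dot\theta$ is bounded, and therefore $n\to0$.

Equations (E1) and (E2) give $|\dot P|\le I+C\sqrt I\,|\dot\lambda|/y$, which is integrable by Eq. (E3). They also give $|P-\mu\dot\lambda|\le C\sqrt n$. Thus $\dot\lambda$ tends to a limit $v_\infty\ge0$.

If $v_\infty=0$, then $q\to K>0$. But $q=4\int\epsilon p\le C(1+t)n$, so $n$ would not be integrable. Hence $v_\infty>0$, and $\lambda$ eventually increases monotonically to infinity. Each $\dot\theta$ is then integrable, so each $p$ converges. Since $n\to0$, the limit is zero for almost every $k$.

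*Impossibility of an unexcited exit.* Write the mode wave function as $(b\Psi_1,\Psi_2)$. Then

$$i\dot\Psi=2\mathsf A\Psi,\qquad\mathsf A=\begin{pmatrix}x&1\\b^2&-x\end{pmatrix}.\tag{E4}$$

Label the modes by $\zeta=1-\cos k$ for the chain and by $\zeta=k^2$ for Dirac fermions. In both cases $\mathsf A$ is a polynomial in $\zeta$, and

$$\epsilon^2=\lambda^2+\gamma(\lambda)\,\zeta,$$

with $\gamma=2(1-\lambda)$ for the chain and $\gamma=1$ for Dirac fermions. For every real $\zeta$, even where $b^2<0$, Eq. (E4) conserves

$$Q=b^2|\Psi_1|^2+|\Psi_2|^2.$$

Since $\gamma(\lambda_{\rm init})\ne0$, there is a real $\zeta_0$ at which $\epsilon^2<0$ at the initial time. Choose a closed half-disc $\Omega$, centered at the origin, whose real diameter contains $\zeta_0$ and all physical $\zeta$. Place it on the side where $\gamma(\lambda)\,{\rm Im}\,\zeta\ge0$ at late times. For large $t$, the root $\epsilon\simeq\lambda$ is analytic in $\zeta$ on $\Omega$, and ${\rm Im}\,\epsilon\ge0$ there.

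We use Levinson's construction [18] to build the solution that ends in the ground state. The eigenvectors of $\mathsf A$ with eigenvalues $-\epsilon$ and $+\epsilon$ are the columns of

$$\mathsf T=\begin{pmatrix}-1/(x+\epsilon)&1\\1&b^2/(x+\epsilon)\end{pmatrix}.$$

Uniformly on $\Omega$, $\|\mathsf T^{-1}\dot{\mathsf T}\|\le C\dot\lambda/\lambda^2$, which is integrable in time. The function $\Psi=e^{2i\int^t\epsilon\,dt'}\,\mathsf T\Phi$ solves Eq. (E4) if

$$\Phi(t)=\binom10+\int_t^\infty\begin{pmatrix}1&0\\0&e^{4i\int_t^{t'}\epsilon\,dt''}\end{pmatrix}(\mathsf T^{-1}\dot{\mathsf T}\Phi)(t')\,dt'.$$

The exponential has modulus at most one, so iteration converges uniformly on $\Omega$. Evolving back to $t=0$ gives a vector $\Psi(0,\zeta)$ that is continuous on $\Omega$ and analytic in its interior. For real $\zeta$, the solution approaches $(0,1)$ up to a phase as $t\to\infty$, so $Q=1$.

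For almost every physical $\zeta$, the actual mode wave function also approaches a multiple of $(0,1)$. The determinant formed from the two solutions is conserved and tends to zero, so they are proportional. The actual mode starts in an eigenvector of $\mathsf A_0=\mathsf A(\lambda_{\rm init})$. Hence

$$\det\big[\Psi(0,\zeta),\ \mathsf A_0\Psi(0,\zeta)\big]=0$$

on a real interval. By Schwarz reflection and the identity theorem, this holds throughout $\Omega$.

In particular, the nonzero vector $\Psi(0,\zeta_0)$ is an eigenvector of $\mathsf A_0$ with a nonzero imaginary eigenvalue. The frozen evolution $e^{-2it\mathsf A_0}$ makes this vector grow or decay exponentially, yet it conserves $Q$. This forces $Q=0$, contradicting $Q=1$, and proves Theorem 3. ∎
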